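# Maximal Degrees in Gröbner Bases of the Birkhoff Polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels asked how large the degrees in the universal Gröbner basis of the toric ideal of the $n\times n$ permutation matrices can be. We prove that the largest degree is $n^{n^2/2}e^{o(n^2)}$, with a power saving in the error term. The same formula holds for the circuits and for the Graver basis. Thus Hadamard's determinant bound is attained up to a factor $e^{o(n^2)}$, although the ideal is generated in degree three.

## 1. Introduction

This paper concerns the integer linear relations among the $n!$ permutation matrices of size $n$. They define the toric ideal $I_n$ of the Birkhoff polytope. We determine, up to a factor subexponential in the dimension of the polytope, the largest degree that occurs in a reduced Gröbner basis of $I_n$.

The ideal arises in the statistics of ranked data. Diaconis and Sturmfels [5] showed that its reverse lexicographic Gröbner bases have degree at most $n$, and Lenz [9] showed that this value occurs for even $n$. Diaconis and Eriksson [4] conjectured that $I_n$ is generated in degree three, and Yamaguchi, Ogawa and Takemura [13] proved it. These results say nothing about an arbitrary term order. In his 1995 Santa Cruz lecture, Sturmfels posed the problem of bounding the degree of the universal Gröbner basis of $I_n$ [12, Example 1.5].

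Hadamard's inequality and the general estimates of [12] give the upper bound $n^{n^2/2}$. For a lower bound, the polytope has a face which is a cube of dimension $\lfloor n/2\rfloor$, and there the anti-Hadamard matrices of Alon and Vũ [1] give degree $\exp(\Omega(n\log n))$. We know of no better lower bound in the literature. We prove that the upper bound is essentially the truth: the logarithm of the largest degree is
$$\tfrac12 n^2\log n+O(n^{11/6}\log^2 n).$$

A large determinant is not enough for this. The coefficients of a circuit are maximal minors divided by their greatest common divisor, and that divisor must be controlled. For the cube, Alon and Vũ did so by an explicit modification of a Hadamard matrix. Kuhlmann, Oertel and Wengiel [8] recently did so by perturbing the entries independently and applying a version of the surjectivity theorem of Nguyen and Wood [10]. Like these authors, we start from a nearly orthogonal system.

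The entries of a permutation matrix cannot be changed independently, so we control the divisor in another way. We build the system from affine permutations over many different prime fields, so that its cokernel is very large but needs few generators. We then attach a thin border with variable entries, specialize the variables, and realize the border by transpositions on a few extra points.

### 1.1. Conventions and Notations

- $P_\pi$: the permutation matrix with ones in the positions $(i,\pi(i))$
- $\mathcal A_n$: the set of $n\times n$ permutation matrices
- $L_n$: the lattice of relations $\{l\in\mathbf Z^{S_n}\mid\sum l_\pi P_\pi=0\}$
- $l^+,l^-$: the positive and negative parts of $l$
- $\deg l$: the sum of the entries of $l^+$, which equals that of $l^-$
- $\langle X,Y\rangle$: the entrywise inner product of matrices, or of tuples of matrices
- $\operatorname{disc}\Lambda$: the Gram determinant of a basis of a lattice $\Lambda$
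- $\gcd v$: the greatest common divisor of the entries of an integer vector $v$

A *square* is a matrix $(e_i-e_{i+1})(e_j-e_{j+1})^T$. Its four nonzero entries occupy two consecutive rows and two consecutive columns. Logarithms are natural, and all implied constants are absolute.

## 2. The Birkhoff Ideal

### 2.1. circuits and Gröbner bases

The toric ideal of $\mathcal A_n$ is
$$I_n=\langle \xi^{l^+}-\xi^{l^-}\mid l\in L_n\rangle\subset\mathbf C[\xi_\pi\mid\pi\in S_n].$$
We identify a relation with its binomial. Three finite sets of relations will be compared.

- A *circuit* is a nonzero $l\in L_n$ of minimal support with $\gcd l=1$. The set of circuits is $\mathcal C_n$.
- The *universal Gröbner basis* $\mathcal U_n$ is the union of the reduced Gröbner bases of $I_n$, taken over all maximal cones of the Gröbner fan.
- The *Graver basis* $\mathcal G_n$ consists of the nonzero $l\in L_n$ such that no other nonzero $l'\in L_n$ satisfies $l'^+\le l^+$ and $l'^-\le l^-$.

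We write $\deg\mathcal C_n$, $\deg\mathcal U_n$ and $\deg\mathcal G_n$ for the largest degrees in these sets.

**Proposition 2.1.** ([12, Proposition 3.1 and (4.5)]) *We have $\mathcal C_n\subset\mathcal U_n\subset\mathcal G_n$, up to sign, and $\deg\mathcal G_n\le(\operatorname{rank}L_n)\deg\mathcal C_n$.*

**Corollary 2.2.** *For all sufficiently large $n$ we have $\deg\mathcal G_n\le n^{n^2/2}$.*

Proof: The set $\mathcal A_n$ has rank $h=(n-1)^2+1$, and its elements have Euclidean length $\sqrt n$. A circuit has at most $h+1$ nonzero entries. By Cramer's rule and Hadamard's inequality, each has absolute value at most $n^{h/2}$. Hence
$$\deg\mathcal G_n\le n!\,(h+1)\,n^{n^2/2-n+1}.$$
By Stirling's formula, $n!\,(h+1)\le n^{n-1}$ for large $n$. $\square$

### 2.2. the degree problem

**Problem 2.3.** (see [12, Example 1.5]) *How does $\deg\mathcal U_n$ grow with $n$?*

Our answer is the following.

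**Theorem 2.4.** *There is a constant $C$ such that, for all sufficiently large $n$,*
$$n^{n^2/2}\exp\!\big(-Cn^{11/6}\log^2n\big)\ \le\ \deg\mathcal C_n\ \le\ \deg\mathcal U_n\ \le\ \deg\mathcal G_n\ \le\ n^{n^2/2}.$$

Only the first inequality remains to be proved. Sections 3 and 4 construct the required circuit.

## 3. Lattices of Affine Permutations

### 3.1. one prime

Let $Z_\ell$ be the lattice of integer $\ell\times\ell$ matrices with all row and column sums zero. The $(\ell-1)^2$ squares form a basis of $Z_\ell$, and the coordinates of $X$ in this basis are its corner sums $\sum_{i'\le i,\,j'\le j}X_{i'j'}$. The lattice is the tensor square of the root lattice $A_{\ell-1}$, so
$$\operatorname{disc}Z_\ell=\ell^{2(\ell-1)}.\tag{3.1}$$

Now let $\ell$ be a prime, and identify $\mathbf F_\ell$ with $\{0,\dots,\ell-1\}$. Let $\Lambda_\ell$ be the lattice of tuples $X=(X_t)_{t\in\mathbf F_\ell}$ of integer $\ell\times\ell$ matrices in which all row and column sums of all the $X_t$ equal one integer $\sigma(X)$. Then
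$$\Lambda_\ell=\mathbf Z\cdot(I,\dots,I)\oplus Z_\ell^{\oplus\ell}.\tag{3.2}$$
Its rank is $\ell(\ell-1)^2+1\le\ell^3$.

For $a\in\mathbf F_\ell^\times$ and $b,c\in\mathbf F_\ell$, let $g_{a,b,c}\in\Lambda_\ell$ be the tuple whose $t$-th member is the matrix of the permutation $x\mapsto ax+bt+c$. In particular $g_{1,0,0}=(I,\dots,I)$. Put
$$\mathcal B_\ell=\{g_{1,0,0}\}\cup\{g_{a,b,c}\mid c\ne0\},$$
and let $\Gamma_\ell$ be the lattice generated by $\mathcal B_\ell$.

**Proposition 3.1.** *The set $\mathcal B_\ell$ is a basis of $\Lambda_\ell\otimes\mathbf Q$, and $[\Lambda_\ell:\Gamma_\ell]=\ell^{e(\ell)}$, where*
$$e(\ell)=1+\tfrac12\ell(\ell-1)(2\ell-5).$$

Proof: Let $J$ be the tuple of all-ones matrices. Since $J=\sum_c g_{1,0,c}$, we may replace $g_{1,0,0}$ by $J$ in the generating set of $\Gamma_\ell$. The number of generators equals the rank of $\Lambda_\ell$.

We have $\langle J,J\rangle=\ell^3$, and the component of $g_{a,b,c}$ orthogonal to $J$ is $g^\circ_{a,b,c}=g_{a,b,c}-J/\ell$. The number $\langle g_{a,b,c},g_{a',b',c'}\rangle$ counts the solutions $(t,x)$ of
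$$(a-a')x+(b-b')t+(c-c')=0.$$
Subtracting $\langle J/\ell,J/\ell\rangle=\ell$, we obtain
$$\langle g^\circ_{a,b,c},g^\circ_{a',b',c'}\rangle=\begin{cases}\ell^2\delta_{c,c'}-\ell&\text{if }(a,b)=(a',b'),\\0&\text{otherwise.}\end{cases}$$
For fixed $(a,b)$, the Gram matrix of the $\ell-1$ vectors with $c\neq0$ has the eigenvalue $\ell$ once and the eigenvalue $\ell^2$ with multiplicity $\ell-2$. There are $\ell(\ell-1)$ pairs $(a,b)$. So the generators are independent, and
$$\operatorname{disc}\Gamma_\ell=\ell^{3+(2\ell-3)\ell(\ell-1)}.$$

The component of $(I,\dots,I)$ orthogonal to $Z_\ell^{\oplus\ell}$ is $J/\ell$. By (3.1) and (3.2),
$$\operatorname{disc}\Lambda_\ell=\ell^{1+2\ell(\ell-1)}.$$
The index is the square root of the ratio of the two discriminants. $\square$

### 3.2. many primes

We use Ingham's theorem [7]: for fixed $\theta$ with $5/8<\theta<1$, the number of primes in $(x,x+x^\theta]$ is asymptotic to $x^\theta/\log x$.

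Let $m$ be a large integer. By the case $\theta=2/3$, the interval $(m-m^{2/3},m]$ contains at least $m^{2/3}/(2\log m)$ primes. Choose primes $\ell_0,\dots,\ell_{m-1}$ in this interval so that no prime occurs more than $3m^{1/3}\log m$ times.

View an $m^2\times m^2$ matrix as an $m\times m$ array of $m\times m$ blocks, with block indices $0,\dots,m-1$ read modulo $m$. For $0\le d<m$ and $X\in\Lambda_{\ell_d}$, define such a matrix $\iota_d(X)$ as follows:

- for $t<\ell_d$, its block $(t,t+d)$ is $\operatorname{diag}(X_t,\ \sigma(X)I_{m-\ell_d})$;
- for $t\ge\ell_d$, its block $(t,t+d)$ is $\sigma(X)I_m$;
- all other blocks vanish.

The map $\iota_d$ is linear and injective. It sends the elements of $\mathcal B_{\ell_d}$ to permutation matrices, and the squares in (3.2) to squares. Images of different $\iota_d$ have disjoint supports. Put
$$\Lambda=\bigoplus_d\iota_d(\Lambda_{\ell_d}),\qquad\Gamma=\bigoplus_d\iota_d(\Gamma_{\ell_d}),\qquad D=[\Lambda:\Gamma].$$
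Let $g_1,\dots,g_N$ be the permutation matrices in $\bigcup_d\iota_d(\mathcal B_{\ell_d})$. They form a basis of $\Gamma$, and $N\le m^4$. Since $\ell_d=m-O(m^{2/3})$, Proposition 3.1 gives
$$\log D=\sum_d e(\ell_d)\log\ell_d=m^4\log m-O(m^{11/3}\log m).\tag{3.3}$$

We say that the $d$-th summand of $\Lambda$, and each element of it, *belongs to* the prime $\ell_d$. Fix a prime $\ell$ dividing $D$, and put
$$Q_\ell=\Lambda/(\Gamma+\ell\Lambda),\qquad\rho_\ell=\dim_{\mathbf F_\ell}Q_\ell.$$
In a summand belonging to another prime, the index is prime to $\ell$. Such a summand maps to zero in $Q_\ell$, and its $g_j$ form a basis of it modulo $\ell$. It follows that
$$\rho_\ell\le3m^{10/3}\log m.\tag{3.4}$$

We can therefore choose:

- a set $\Sigma_\ell$ of $\rho_\ell$ squares belonging to $\ell$, whose images form a basis of $Q_\ell$;
- a set $E_\ell$ of $\rho_\ell$ of the $g_j$ belonging to $\ell$, such that all the $g_j\notin E_\ell$ are linearly independent in $\Lambda/\ell\Lambda$.

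The first choice is possible by (3.2), because $(I,\dots,I)\in\Gamma_\ell$.

Set
$$r=\lfloor4m^{10/3}\log m\rfloor.$$
Color the squares in $\bigcup_\ell\Sigma_\ell$ with the colors $1,\dots,r$, so that two squares get different colors whenever they belong to the same prime, share a row, or share a column. A square shares a row or column with at most $6m^2$ others. By (3.4), greedy coloring succeeds for large $m$. For each $\ell$, choose a bijection $\Sigma_\ell\to E_\ell$ and use it to color $E_\ell$.

Let $s_i\in\Lambda$ be the sum of the squares of color $i$. Let $T$ be the $r\times N$ matrix with $T_{ij}=1$ if $g_j$ has color $i$, and $T_{ij}=0$ otherwise.

**Lemma 3.2.** *Each $s_i$ is a difference $P_i-P_i'$ of two permutation matrices of size $m^2$. Each column of $T$ has at most one nonzero entry.*

Proof: Squares of one color occupy disjoint rows and disjoint columns. Thus the entries $+1$ of $s_i$, and likewise the entries $-1$, define a bijection from the occupied rows to the occupied columns. Extend both by the same bijection between the remaining rows and columns. The second assertion holds because each $g_j$ has at most one color. $\square$

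## 4. Bordering and Existence of Long Circuits

### 4.1. the bordered matrix

Let $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r$ be indeterminates. Consider the following linear system in the unknowns $x_1,\dots,x_N$ and $y_0,\dots,y_r$:
$$\sum_{j=1}^Nx_jg_j+\sum_{i=1}^ry_is_i=0,\tag{4.1}$$
$$(Tx)_i+\alpha_iy_i+\beta_iy_{i-1}=0\qquad(1\le i\le r).\tag{4.2}$$

Use the basis of $\Lambda$ consisting of the matrices $\iota_d(I,\dots,I)$ and the squares in its summands. Let $M$ and $S$ be the matrices whose columns are the coordinate vectors of the $g_j$ and the $s_i$. Their entries have absolute value at most $m$, and $|\det M|=D$. Ordering the unknowns as $x,y_0,y_1,\dots,y_r$, we see that the system has the $(N+r)\times(N+r+1)$ matrix
$$K=\begin{pmatrix}M&(\,0\ \ S\,)\\T&G\end{pmatrix}.$$
Here $G$ has rows $1,\dots,r$ and columns $0,\dots,r$, and its nonzero entries are $G_{i,i}=\alpha_i$ and $G_{i,i-1}=\beta_i$.

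Let $F$ be the vector of signed maximal minors of $K$, so that $KF=0$. Let $F_0$ be its entry in the position of $y_0$. Each entry of $F$ has degree at most one in each indeterminate.

**Proposition 4.1.**

(i) *As a polynomial in $\alpha$ over $\mathbf Z[\beta]$, the entry $F_0$ has coefficient $\pm D$ at $\alpha_1\cdots\alpha_r$.*

(ii) *The only common divisors of the entries of $F$ in $\mathbf Z[\alpha,\beta]$ are $\pm1$.*

Proof: Deleting the column of $y_0$, and the rows and columns that contain the $\alpha_i$, leaves $M$. This proves (i).

For (ii), we first show that no prime $\ell$ divides $F_0$. By (i) we may assume that $\ell\mid D$. Let $Y$ be the set of colors used on $\Sigma_\ell$. Up to sign, the coefficient of the monomial $\prod_{i\notin Y}\alpha_i$ in $F_0$ is the determinant of
$$\begin{pmatrix}M&S_Y\\T_Y&0\end{pmatrix},$$
where $S_Y$ and $T_Y$ consist of the columns of $S$ and the rows of $T$ indexed by $Y$.

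Let $(x,y)$ be in the kernel of this matrix modulo $\ell$. The images in $Q_\ell$ of the $s_i$ with $i\in Y$ are the images of the squares in $\Sigma_\ell$, and so they form a basis. Hence $y=0$ and $Mx=0$. It follows that $x_j=0$ whenever $g_j$ belongs to a prime other than $\ell$. The equations $T_Yx=0$ now say that $x_j=0$ for $g_j\in E_\ell$. The remaining $g_j$ are independent modulo $\ell$, so $x=0$. Thus the coefficient is prime to $\ell$.

To exclude a nonconstant common divisor, it suffices to show that the locus in $\mathbf C^{2r}$ where $\operatorname{rank}K<N+r$ has codimension at least two. Since $M$ is invertible over $\mathbf C$, this is the locus where
$$\lambda G=\lambda A\quad\text{for some row vector }\lambda\ne0,$$
with $A=TM^{-1}(\,0\ \ S\,)$ a constant matrix. Fix $\lambda$, with support $W\subset\{1,\dots,r\}$. The equation in column $j$ is
$$\lambda_j\alpha_j+\lambda_{j+1}\beta_{j+1}=(\lambda A)_j,$$
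where terms with index $0$ or $r+1$ on the left are omitted. Different columns involve disjoint sets of indeterminates. The left side is a nonzero linear form for every $j\in W\cup(W-1)$, and this set has at least $|W|+1$ elements. So the solutions $(\alpha,\beta)$ form a set of dimension at most $2r-|W|-1$. Up to scaling, the vectors $\lambda$ with support $W$ form a variety of dimension $|W|-1$. The locus therefore has dimension at most $2r-2$. $\square$

### 4.2. specialization

We now choose integer values of the indeterminates for which the minors remain nearly coprime. The next two statements are elementary relatives of the sieve of Ekedahl [6] and Poonen [11]. We give proofs because the coefficients of our polynomials are far larger than the range of the variables.

**Lemma 4.2.** *Let $u,v$ be linearly independent integer vectors with entries of absolute value at most $H$, and let $\gamma$ be the greatest common divisor of all their entries. For every integer $R\ge1$,*
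$$\frac1R\sum_{\psi=0}^{R-1}\log\frac{\gcd(u+\psi v)}{\gamma}\ \le\ \log R+\frac{\log(2H^2)}R.$$

Proof: Dividing by $\gamma$, we may assume that $\gamma=1$. Let $\delta$ be a nonzero $2\times2$ minor of $(u,v)$, so that $|\delta|\le2H^2$. It is also a minor of $(u+\psi v,v)$. Hence $\gcd(u+\psi v)$ divides $\delta$.

Suppose that a prime power $p^e$ divides both $u+\psi v$ and $u+\psi'v$. Then $p$ does not divide $v$, since otherwise it would divide $u$ as well. Hence $\psi\equiv\psi'\pmod{p^e}$. So $p^e$ divides $u+\psi v$ for at most $1+\lfloor(R-1)/p^e\rfloor$ of the values of $\psi$, and for none unless $p^e\mid\delta$. Summing over $e$ for each $p$ shows that
$$\prod_{\psi=0}^{R-1}\gcd(u+\psi v)\quad\text{divides}\quad\delta\cdot(R-1)!.$$
Taking logarithms gives the result. $\square$

**Proposition 4.3.** *Let $\Phi$ be a vector of polynomials in $\mathbf Z[\psi_1,\dots,\psi_\nu]$, of degree at most one in each variable, whose only common divisors are $\pm1$. Suppose that in each entry the absolute values of the coefficients sum to at most $H$. Choose $\psi$ uniformly in $\{0,\dots,R-1\}^\nu$, where $R\ge2$. Then, with probability at least $3/4-2\nu^2/R$, we have $\Phi(\psi)\ne0$ and*
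$$\log\gcd\Phi(\psi)\le4\nu\kappa,\qquad\text{where }\ \kappa=\log R+\frac{\log(2H^2R^{2\nu})}R.$$

Proof: Put $\Phi^{(0)}=\Phi$. For $j=1,\dots,\nu$, write
$$\Phi^{(j-1)}=u_j+\psi_jv_j,$$
where $u_j,v_j$ involve only $\psi_{j+1},\dots,\psi_\nu$, and let $\Phi^{(j)}$ be the concatenation of $u_j$ and $v_j$. A common divisor of the entries of $\Phi^{(j)}$ divides every entry of $\Phi$, so it is $\pm1$. In particular $\Phi^{(\nu)}$ is an integer vector with greatest common divisor $1$.

Suppose that $v_j$ is not identically zero. Then $u_j$ and $v_j$ are linearly independent over $\mathbf Q(\psi_{j+1},\dots,\psi_\nu)$. Indeed, if $u_j=fv_j$, then $\psi_j+f$ divides every entry of $\Phi^{(j-1)}$ over this field, and Gauss's lemma gives a nonconstant common divisor over $\mathbf Z$. So we may choose a nonzero $2\times2$ minor $\delta_j$ of $(u_j,v_j)$. It has total degree at most $2\nu$, and hence vanishes at $\psi$ with probability at most $2\nu/R$. The event $\mathcal E$ that none of these minors vanishes has probability at least $1-2\nu^2/R$.

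Define
$$\eta_j=\log\frac{\gcd\Phi^{(j-1)}(\psi)}{\gcd\Phi^{(j)}(\psi)}$$
when $v_j$ is not identically zero and $\delta_j(\psi)\ne0$, and put $\eta_j=0$ otherwise. Then $\eta_j\ge0$. On $\mathcal E$, all the vectors $\Phi^{(j)}(\psi)$ are nonzero, and
$$\log\gcd\Phi(\psi)=\sum_j\eta_j.$$

The entries of $u_j(\psi)$ and $v_j(\psi)$ have absolute value at most $HR^\nu$. Conditioning on $\psi_{j+1},\dots,\psi_\nu$ and applying Lemma 4.2, we find that the expectation of $\eta_j$ is at most $\kappa$. By Markov's inequality, $\sum_j\eta_j\le4\nu\kappa$ with probability at least $3/4$. $\square$

Let $R=2^B$ be the power of two with $m^9\le R<2m^9$.

**Corollary 4.4.** *For large $m$ there are $\alpha,\beta\in\{0,\dots,R-1\}^r$ such that the integer solutions of (4.1) and (4.2) form a lattice of rank one, whose generator satisfies*
$$\log|y_0|\ge m^4\log m-O(m^{11/3}\log m).$$

Proof: Choose $\alpha,\beta$ uniformly at random. By Proposition 4.1(ii), Proposition 4.3 applies to $F$, with $\nu=2r$ and $H=(N+r)!\,m^{N+r}$. For large $m$ we have $r\le m^4$. Hence $2\nu^2/R\le8/m$ and $\kappa\le\log R+1$. So, with probability at least $3/4-8/m$,
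$$\log\gcd F(\alpha,\beta)\le8r(\log R+1)=O(m^{10/3}\log^2m).\tag{4.3}$$

Next fix $\beta$, and let $f_i(\alpha_{i+1},\dots,\alpha_r)$ be the coefficient of $\alpha_1\cdots\alpha_i$ in $F_0$. Thus $f_0=F_0$, and $f_r=\pm D$ by Proposition 4.1(i). The difference $f_{i-1}-\alpha_if_i$ depends only on $\alpha_{i+1},\dots,\alpha_r$. Once these variables are fixed, we therefore have $|f_{i-1}|\ge|f_i|$ for all but at most two integers $\alpha_i$. So, with probability at least $1-2r/R$,
$$|F_0(\alpha,\beta)|\ge D.\tag{4.4}$$

For large $m$, some choice satisfies both (4.3) and (4.4). Then $K$ has rank $N+r$, and its integer kernel is generated by $F/\gcd F$. The estimate follows from (3.3). $\square$

### 4.3. realization by permutations

It remains to express (4.2) in terms of permutation matrices. The first step is the standard reduction of coefficients by binary expansion, as used for instance in [3].

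**Proposition 4.5.** *Let $\alpha,\beta\in\{0,\dots,2^B-1\}^r$, where $B\ge2$. Suppose that the integer solutions of (4.1) and (4.2) form a lattice of rank one, whose generator has $|y_0|\ge2$. If $q$ is an integer with*
$$q\ge64B+4+4\sqrt{B(r+1)},\tag{4.5}$$
*then $\mathcal A_{m^2+q}$ has a circuit of degree at least $|y_0|$.*

Proof: Replace each $y_i$, for $0\le i\le r$, by unknowns $y_{i,k},z_{i,k},z'_{i,k}$ with $0\le k<B$, subject to
$$y_{i,k}+z_{i,k}=0,\qquad y_{i,k}+z'_{i,k}=0,\qquad y_{i,k+1}+z_{i,k}+z'_{i,k}=0.\tag{4.6}$$
The last equation is imposed only for $k<B-1$. Writing $y_i=y_{i,0}$, these equations say that $y_{i,k}=2^ky_i$ and $z_{i,k}=z'_{i,k}=-2^ky_i$. If $\alpha_{i,k},\beta_{i,k}$ are the binary digits of $\alpha_i,\beta_i$, then (4.2) becomes
$$(Tx)_i+\sum_k\alpha_{i,k}y_{i,k}+\sum_k\beta_{i,k}y_{i-1,k}=0\qquad(1\le i\le r).\tag{4.7}$$

Call the $x_j$, and the $y_{i,0},z_{i,0}$ with $i\ge1$, the *principal* unknowns. Add one more unknown $w$ and the equation
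$$w+(\text{sum of all other non-principal unknowns})=0.\tag{4.8}$$
All coefficients in (4.6)–(4.8) are $0$ or $1$.

Attach to each unknown $v$ a permutation matrix $P(v)$ of size $m^2$. In the notation of Lemma 3.2, put
$$P(x_j)=g_j,\qquad P(y_{i,0})=P_i,\qquad P(z_{i,0})=P'_i$$
for the principal unknowns, and $P(v)=I$ for all others. In the presence of (4.6) and (4.8), equation (4.1) is equivalent to
$$\sum_vv\,P(v)=0.\tag{4.9}$$
The new unknowns are integer linear forms in the $y_i$. Hence the integer solutions of (4.6)–(4.9) correspond bijectively to those of (4.1) and (4.2).

We now assign to each equation $\varepsilon$ in (4.6)–(4.8) a transposition $\tau_\varepsilon\in S_q$. We require that distinct equations get distinct transpositions, and that equations with a common unknown get disjoint ones. Reserve two points for (4.8), and put $q'=q-2$.

There are at most $3B(r+1)$ equations in (4.6) and (4.7). Each contains at most $2B$ unknowns other than the $x_j$, and each such unknown occurs in at most five of these equations. Each $x_j$ occurs in at most one, by Lemma 3.2. So each of these equations shares an unknown with at most $8B$ of the others. A transposition of $q'$ points meets fewer than $2q'$ transpositions of those points. By (4.5),
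$$\binom{q'}2-16Bq'\ \ge\ \frac{q'^2}4\ \ge\ 3B(r+1).$$
Thus the transpositions can be chosen one at a time.

For an unknown $v$, let $\pi_v\in S_q$ be the product of the $\tau_\varepsilon$ over the equations $\varepsilon$ that contain $v$. The factors are disjoint, so
$$P_{\pi_v}=I+\sum_{\varepsilon\ni v}(P_{\tau_\varepsilon}-I).$$
Put $\widehat P(v)=\operatorname{diag}(P(v),P_{\pi_v})\in\mathcal A_{m^2+q}$.

We claim that $\sum_vv\,\widehat P(v)=0$ is equivalent to (4.6)–(4.9). The upper block gives (4.9), which implies $\sum_vv=0$ on taking a row sum. The lower block is then
$$\sum_\varepsilon\Big(\sum_{v\in\varepsilon}v\Big)(P_{\tau_\varepsilon}-I).$$
The matrices $P_{\tau_\varepsilon}-I$ are linearly independent, because their off-diagonal supports are nonempty and disjoint. So the lower block vanishes exactly when (4.6)–(4.8) hold. This proves the claim.

The integer relations among the $\widehat P(v)$ thus form a lattice of rank one, and its generator $l$ has an entry $\pm y_0$. The $\widehat P(v)$ are distinct: otherwise $l$ would be a difference of two unit vectors, contrary to $|y_0|\ge2$. So $l$ is an element of $L_{m^2+q}$ with $\gcd l=1$, and every relation supported in its support is a multiple of it. Hence $l$ is a circuit, and $\deg l\ge|y_0|$. $\square$

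### 4.4. proof of the main theorem 2.4

Given a large $n$, let $m$ be the largest integer with
$$m^2+40\,m^{5/3}\log m\le n,$$
and put $q=n-m^2$. By the maximality of $m$,
$$m^2=n-O(n^{5/6}\log n).\tag{4.10}$$

Since $B\le14\log m$ and $r\le4m^{10/3}\log m$, condition (4.5) holds for large $n$. Corollary 4.4 and Proposition 4.5 give a circuit $l\in\mathcal C_n$ with
$$\log\deg l\ \ge\ \tfrac12(m^2)^2\log(m^2)-O(m^{11/3}\log m).$$
By (4.10), the right side is $\frac12n^2\log n-O(n^{11/6}\log^2n)$. This is the first inequality of the theorem. The others are Proposition 2.1 and Corollary 2.2. $\square$

## 5. Gröbner Bases

### 5.1. lexicographic orders

Every reverse lexicographic reduced Gröbner basis of $I_n$ has degree at most $n$ [5]. At the other extreme, the growth in Theorem 2.4 already occurs for lexicographic orders.

**Corollary 5.1.** *For all sufficiently large $n$, the variables can be ordered so that the reduced lexicographic Gröbner basis of $I_n$ contains a binomial of degree at least $n^{n^2/2}\exp(-Cn^{11/6}\log^2n)$.*

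Proof: Let $l$ be the circuit of section 4.4, and make the variables in its support the smallest ones. The intersection of $I_n$ with the polynomial ring in these variables is the toric ideal of the lattice $\mathbf Zl$, which is generated by $\xi^{l^+}-\xi^{l^-}$. By the elimination property of the lexicographic order, this binomial belongs, up to sign, to the reduced Gröbner basis. $\square$

### 5.2. comparison with the degree of the variety

Let $X_n$ be the projective toric variety defined by $I_n$. The general estimate [12, Lemma 4.6] gives $\deg\mathcal G_n\le\deg X_n\cdot\operatorname{codim}X_n$. The true value is close to the square root of $\deg X_n$.

**Corollary 5.2.** *We have $\log\deg\mathcal U_n=\frac12\log\deg X_n+O(n^{11/6}\log^2n)$. The same holds for $\mathcal C_n$ and $\mathcal G_n$.*

Proof: Canfield and McKay [2] proved that the $(n-1)^2$-dimensional Euclidean volume of the Birkhoff polytope is
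$$(2\pi)^{-n+1/2}\,n^{-(n-1)^2}\exp\!\big(n^2+\tfrac13+o(1)\big).$$
Differences of permutation matrices generate $Z_n$, which has covolume $n^{n-1}$ by (3.1). So $\deg X_n$ is this volume multiplied by $((n-1)^2)!/n^{n-1}$. Stirling's formula gives
$$\log\deg X_n=n^2\log n+O(n\log n).$$
Now apply Theorem 2.4. $\square$

**Remark 5.3.** The exponent $11/6$ balances two losses. Taking the primes from a longer interval leaves more of each block unused. Taking them from a shorter one repeats each prime more often and widens the border. We do not claim that this exponent is optimal.
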